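\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb E}
\newcommand{\DD}{\mathbb D}
\newcommand{\bv}{\mathbf v}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}
\title{Pfaffian correlations for real Gaussian power series
from the residue theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Forrester has shown, by way of truncated random orthogonal matrices, that the
real and complex zeros of the limiting Kac polynomial, and of its $L\times L$
matrix generalization, form a Pfaffian point process. We give a short direct
proof, for every $L$ and for all mixed real and complex correlations. It rests
on one formula, which says that imposing a zero multiplies the random function
by a Blaschke factor. With this formula, the residue theorem for the reciprocal
of the random function becomes the row expansion of a Pfaffian.
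\end{abstract}

\section{Introduction}
Let $A_0,A_1,\dots$ be independent $L\times L$ matrices of independent standard
real Gaussians, and for $u$ in the unit disk $\DD$ put
\begin{equation}\label{f}
F(u)=\sum_{n=0}^\infty A_nu^n,\qquad f(u)=\frac{\det F(u)}{\sqrt{L!}}.
\end{equation}
For $L=1$ this is the large degree limit of the Kac random polynomial.
Forrester \cite{Fo10} found that the zeros of $f$ have Pfaffian correlations,
with an explicit kernel. His derivation passes through $M\times M$ truncations
of Haar orthogonal matrices. It requires their eigenvalue density and an average
of two characteristic polynomials, both due to Khoruzhenko, Sommers and
\.Zyczkowski \cite{KSZ10}, the general Pfaffian formalism for such densities
\cite{BS09}, the summation of series of skew orthogonal polynomials, and the
real analogue of a limit theorem of Krishnapur \cite{Kr09}.

The closest work to ours is that of Matsumoto and Shirai \cite{MS13}. They gave
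a proof without random matrices in the case $L=1$, for the real zeros alone and
for the complex zeros alone. Their Pfaffian is supplied by the Pfaffian--Hafnian
identity of Ishikawa, Kawamuko and Okada \cite{IKO05}, much as Borchardt's
identity supplies the determinant in the work of Peres and Vir\'ag \cite{PV05}
on complex coefficients. For $L>1$ the function $f$ is not Gaussian, and this
identity no longer evaluates its moments.

Our aim is to prove the full result with neither a finite matrix model nor an
identity of Cauchy or Borchardt type. Apart from elementary facts about Gaussian
variables, we use only the area formula and the residue theorem. In Section 2 we
state the result and derive a formula for sums over the zeros of $f$. In
Section 3 this formula is applied three times: to count tuples of zeros, to
count sign changes, and to sum the residues of $1/f$. The last application
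produces the Pfaffian and is the main new step. Section 4 specializes to the
Kac polynomial.

\section{Preliminary results}
\subsection{The result of Forrester}
Throughout, $x,y$ denote points of $(-1,1)$, $z$ a point of the open upper half
disk $\DD^+$, $a$ a point of either kind, and $u,v$ arbitrary points of $\DD$.
Put
\[
\kappa=\frac{2|{\rm Im}\,u|}{|1-u^2|},\qquad
\nu=\frac{1-|u|^2}{|1-u^2|},\qquad\text{so that}\quad \kappa^2+\nu^2=1.
\]
The weight $w>0$ of \cite{KSZ10,Fo10} is specified by
\begin{equation}\label{w}
w(u)^2=\begin{cases}
\dfrac1{2\pi|1-u^2|},&L=1,\\[3mm]
\displaystyle\frac{L(L-1)}{2\pi}|1-u^2|^{L-2}
\int_\kappa^1(1-s^2)^{(L-3)/2}\,ds,&L\ge2.
\end{cases}
\end{equation}
We will need its value on the real line, which follows from the beta integral
and the duplication formula, and an evident bound:
\begin{equation}\label{wr}
w(x)=\frac{\sqrt{L!}}{2^{L/2}\Gamma(L/2)}(1-x^2)^{L/2-1},\qquad
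w(u)^2\le\frac{C_L}{|1-u^2|}.
\end{equation}
Define
\begin{gather}
D(u,v)=2w(u)w(v)\frac{v-u}{(1-uv)^{L+1}},\label{D}\\
S(u,y)=\frac2L\,w(u)w(y)\frac{1-y^2}{(1-uy)^L},\qquad
S(u,z)=iD(u,\bar z),\label{S}\\
\tilde I(x,y)=\int_x^yS(t,y)\,dt+\tfrac12\sgn(x-y),\qquad
\tilde I(z,a)=-\tilde I(a,z)=iS(\bar z,a).\label{I}
\end{gather}

Let $\rho_{(k)}$ be the intensity of ordered $k$-tuples of distinct zeros of
$f$, with respect to length on $(-1,1)$ and area on $\DD^+$. The result to be
proved is the following. {\em For every $L\ge1$, and distinct points
$a_1,\dots,a_k\in(-1,1)\cup\DD^+$,}
\begin{equation}\label{main}
\rho_{(k)}(a_1,\dots,a_k)=\Pf
\begin{bmatrix}
D(a_j,a_l)&S(a_j,a_l)\\ -S(a_l,a_j)&\tilde I(a_j,a_l)
\end{bmatrix}_{j,l=1,\dots,k}.
\end{equation}

These are the blocks of \cite{Fo10}, multiplied on the right by
$\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$ so that the matrix
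is antisymmetric. We have also corrected a sign. In the arXiv version of
\cite{Fo10} the integral in (\ref{I}), and the arcsine expression for $\tilde I$
when $L=1$, are printed with the opposite sign. The sign given here is the one
that agrees with \cite{BD97,MS13}; see Section 4.

\subsection{Sums over the zeros}
Put
\[
b_u(v)=\frac{v-u}{1-uv},\qquad\text{so that}\quad
b_u(v)=-b_v(u),\quad b_u'(u)=\frac1{1-u^2},\quad
b_{\bar z}(z)=i\frac{\kappa}{\nu},
\]
with $\kappa,\nu$ evaluated at $z$. To treat real and complex zeros together,
we set
\begin{equation}\label{c}
\begin{array}{llll}
d=1,&\beta_a=b_a,&c(a)=w(a),&a\in(-1,1),\\[1mm]
d=2,&\beta_a=b_ab_{\bar a},&c(a)=2|b_{\bar a}(a)|\,w(a)^2,\quad&a\in\DD^+.
\end{array}
\end{equation}
We will show that {\em the zeros of $f$ are almost surely simple, and that in
each of the two cases}
\begin{equation}\label{key}
\E\sum_{a:\,f(a)=0}H(a,f)=\int c(a)\,\E\big[\,|f(a)|^d\,H(a,\beta_af)\big]\,da .
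\end{equation}
Here $H$ is any nonnegative measurable function of a point and an analytic
function. By linearity, $H$ may then be complex valued whenever the right hand
side converges absolutely.

The first step is the Kac--Rice formula for a zero together with its null
vector, in the spirit of \cite{EKS94}. Let $\mathbb K$ be $\mathbb R$ or
$\mathbb C$ according as $d=1$ or $2$. Consider the equation $F(a)\bv=0$ in the
unknowns $(a,\eta)$, where $\bv=(1,\eta)^T$ and $\eta\in\mathbb K^{L-1}$. Let
$\alpha\in\mathbb R^{dL}$ consist of the first columns of $A_0,\dots,A_{d-1}$,
and hold all other coefficients fixed. Then
\[
F(a)\bv=R_a\big(\alpha-\Psi(a,\eta)\big),
\]
where $\Psi$ is smooth and does not involve $\alpha$. The real linear bijection
$R_a:\mathbb R^{dL}\to\mathbb K^L$ is the identity for $d=1$, and is
$(\alpha_0,\alpha_1)\mapsto\alpha_0+a\alpha_1$ for $d=2$. Thus the solutions are
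the preimages of $\alpha$ under $\Psi$.

At a solution, the derivative of $F(a)\bv$ with respect to $(a,\eta)$ has
columns $F'(a)\bv,F(a)e_2,\dots,F(a)e_L$. Its determinant is $(\det F)'(a)$, as
is seen by differentiating $\det F(u)=\det[F(u)\bv,F(u)e_2,\dots,F(u)e_L]$.
Hence the real Jacobians satisfy $|\det R_a|\,|\det\Psi'|=|(\det F)'(a)|^d$.
Also, if $\gamma$ is the density of $\alpha$, then $\gamma(\Psi)/|\det R_a|$ is
the density of $F(a)\bv$ at $0$ given the other coefficients. We apply the area
formula \cite[\S3.3]{EG92},
$\int\sum_{s\in\Psi^{-1}(\alpha)}g(s)\,d\alpha=\int g\,|\det\Psi'|\,ds$ for
$g\ge0$, with $g=\gamma(\Psi)H$. Averaging over the other coefficients gives
\begin{equation}\label{KR}
\E\sum_{(a,\eta)}H(a,f)=\iint\phi(a,\bv)^L\,
\E\big[\,|(\det F)'(a)|^dH(a,f)\,\big|\,F(a)\bv=0\big]\,d\eta\,da .
\end{equation}
Here $\phi(a,\bv)$ is the density at $0\in\mathbb K$ of $\xi(a)\bv$, where $\xi$
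denotes one row of $F$.

Almost surely no $F(a)$ has a null vector with first entry $0$. Indeed, scale
such a vector so that its $j$th entry is $1$, and form $\alpha$ from the $j$th
columns. Then $\alpha$ lies in the image of a smooth map from a space of
dimension $d(L-1)$, and this image has measure zero. In particular the null
spaces are at most one dimensional, and each zero $a$ belongs to exactly one
solution $(a,\eta)$. So the left hand sides of (\ref{key}) and (\ref{KR}) agree.
Taking for $H$ the indicator of $f'(a)=0$ shows that the zeros are simple.

The second step is to show that {\em given $F(a)\bv=0$, the function $f$ is
distributed as $\beta_af$, whatever the vector $\bv$.} For scalar series this
observation is due to Peres and Vir\'ag \cite{PV05}, and its version for real
zeros is in \cite{MS13}; see also \cite{BQ17} for the Palm measures of the
related determinantal processes. For matrices we use Blaschke--Potapov factors.

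The rows are independent, so consider one of them. Its covariance is
\begin{equation}\label{cov}
\E[\xi(v)^*\xi(u)]=\frac{B(v)^*B(u)}{1-u\bar v}
\end{equation}
with $B=\mathbb I$. Gaussian conditioning subtracts from $\xi$ its orthogonal
projection on $\xi(a)\bv$. If $d=2$, it then does the same to the resulting
process with $(\bar a,\bar\bv)$ in place of $(a,\bv)$. Now suppose that
(\ref{cov}) holds and $B(s)$ is invertible. Subtracting the projection on
$\xi(s)\bv$ changes the covariance to
\[
B(v)^*\Big(\frac{\mathbb I}{1-u\bar v}
-\frac{(1-|s|^2)\,\Pi}{(1-\bar su)(1-s\bar v)}\Big)B(u),
\]
where $\Pi$ is the orthogonal projection on $B(s)\bv$. The function
\[
\chi_s(u)=\frac{1-\bar s}{1-s}\,\frac{u-s}{1-\bar su}\qquad\text{satisfies}\qquad
\frac{1-\chi_s(u)\overline{\chi_s(v)}}{1-u\bar v}
=\frac{1-|s|^2}{(1-\bar su)(1-s\bar v)}.
\]
So we again have (\ref{cov}), with $B$ replaced by
$(\mathbb I-\Pi+\chi_s\Pi)B$, and $\det B$ is multiplied by $\chi_s$. The second
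subtraction is allowed since $\chi_a(\bar a)\ne0$ for $a\in\DD^+$.

We end with a rational matrix $B$ such that $B(1)=\mathbb I$ and
$\det B=\beta_a$. The conditioned row has real coefficients, so $B(y)^*B(x)$ is
real, and letting $y\to1$ shows that $B(x)$ is real. On $(-1,1)$ the conditioned
$F$ and the product $FB$ are therefore centred real Gaussian processes with the
same covariance. Being analytic, they have the same law on $\DD$, and we take
determinants.

It follows that (\ref{KR}) is the same as (\ref{key}), provided that
\begin{equation}\label{cp}
c(a)=(L!)^{d/2}\,|\beta_a'(a)|^d\,p(a),\qquad\text{where}\quad
p(a):=\int\phi(a,\bv)^L\,d\eta .
\end{equation}

\subsection{Evaluation of the weight}
We now check (\ref{cp}). For real $x$ the variance of $\xi(x)\bv$ is
$|\bv|^2/(1-x^2)$, and so
\[
p(x)=\Big(\frac{1-x^2}{2\pi}\Big)^{L/2}
\int_{\mathbb R^{L-1}}\frac{d\eta}{(1+|\eta|^2)^{L/2}}
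=\frac{(1-x^2)^{L/2}}{2^{L/2}\Gamma(L/2)}.
\]
By (\ref{wr}) this is the required value.

A centred planar Gaussian $Z$ has density
$\pi^{-1}((\E|Z|^2)^2-|\E Z^2|^2)^{-1/2}$ at the origin. For $Z=\xi(z)\bv$ we
have $\E|Z|^2=|\bv|^2/(1-|z|^2)$ and $\E Z^2=\bv^T\bv/(1-z^2)$, whence
\[
\phi(z,\bv)=\frac{1-|z|^2}{\pi|\bv|^2\sqrt{1-\nu^2t}},\qquad
t=\frac{|\bv^T\bv|^2}{|\bv|^4}.
\]
Now $(L-1)!\,\pi^{1-L}|\bv|^{-2L}d\eta$ is the law of $\eta$ when $\bv=g/g_1$,
with $g$ a standard complex Gaussian vector. Therefore
\[
L!\,p(z)=\frac L\pi(1-|z|^2)^L\,\E(1-\nu^2t)^{-L/2},\qquad
t=\frac{|g^Tg|^2}{|g|^4}.
\]
For $L=1$ we have $t=1$, and the average is $1/\kappa$. For $L\ge2$ the Gram
matrix $Q$ of the real and imaginary parts of $g$ has the Wishart density,
proportional to $(\det Q)^{(L-3)/2}e^{-{\rm Tr}\,Q}$ \cite[Thm.~3.2.1]{Mu82}.
The pair $(|g|^2,g^Tg)$ gives linear coordinates for $Q$, with
${\rm Tr}\,Q=|g|^2$ and $4\det Q=|g|^4(1-t)$. So $t$ has density
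$\frac{L-1}2(1-t)^{(L-3)/2}$ on $(0,1)$, and the substitution
$s=\kappa(1-\nu^2t)^{-1/2}$ gives
\[
\E(1-\nu^2t)^{-L/2}=\frac{L-1}{\kappa\nu^{L-1}}
\int_\kappa^1(1-s^2)^{(L-3)/2}\,ds .
\]
Comparing with (\ref{w}), we have for all $L$
\begin{equation}\label{p}
L!\,p(z)=\frac{2w(z)^2|1-z^2|^2}{|b_{\bar z}(z)|}.
\end{equation}
Since $\beta_z'(z)=b_{\bar z}(z)/(1-z^2)$, this is (\ref{cp}). The proof of
(\ref{key}) is complete.

For later use we note that {\em the planar density of $\det F(z)$ is at most
$p(z)$.} Write the first $L-1$ rows of $F(z)$ as $[\,\omega\ \,Y\,]$, with
$\omega$ a column, and let $\xi$ be the last row. With $\eta=-Y^{-1}\omega$ we
have $\det F(z)=\pm\det Y\cdot\xi(z)\bv$. Given $\omega$ and $Y$ this is a
centred Gaussian, so its density is at most its value
$|\det Y|^{-2}\phi(z,\bv)$ at the origin. To average this bound, change
variables from $\omega$ to $\eta$. The Jacobian $|\det Y|^2$ cancels the first
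factor. The density of $\omega$ at $-Y\eta$, averaged over $Y$, is the density
of $\omega+Y\eta$ at $0$, namely $\phi(z,\bv)^{L-1}$. The average is therefore
$\int\phi^L\,d\eta=p(z)$.

\section{Pfaffian correlations for the zeros}
\subsection{Product moments and signs}
For a list $\vec u=(u_1,\dots,u_m)$ in $\DD$, put
\[
\Delta(\vec u)=\prod_{j<l}b_{u_j}(u_l),\qquad
X=\Delta(\vec u)\prod_{j=1}^mf(u_j),\qquad W(\vec u)=\E X,
\]
with $W=1$ for the empty list. Expanding the determinants shows that
$\E f(u)f(v)=(1-uv)^{-L}$, and so
\begin{equation}\label{W2}
W(u,v)=\frac{v-u}{(1-uv)^{L+1}}.
\end{equation}
In general, $W(t,\vec u)=\prod_jb_t(u_j)\,\E[f(t)X]$ is analytic in $t$ on the
closed disk. Indeed, the factors in each monomial of $\det F(t)$ are
independent, so by Wick's formula $\E[f(t)X]$ is a polynomial in the quantities
$(1-tu_j)^{-1}$.

Our first use of (\ref{key}) is to iterate it. In $(-1,1)\cup\DD^+$ the zeros of
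$\beta_af$ other than $a$ are those of $f$. Each new application multiplies
every factor $|f(u)|$ already present by $|\beta_a(u)|$. With
$\vec u=(x_1,\dots,x_{k_1},z_1,\bar z_1,\dots,z_{k_2},\bar z_{k_2})$ we obtain
\begin{equation}\label{rho}
\rho_{(k_1+k_2)}(x_1,\dots,x_{k_1},z_1,\dots,z_{k_2})
=2^{k_2}\prod_jw(u_j)\;\E|X| .
\end{equation}

To remove the absolute value we use the signs $\sigma(y)=\sgn f(y)$, and
integrate from an end of the interval. This device is taken from \cite{MS13};
Tribe and Zaboronski \cite{TZ14} use such sign variables for the real Ginibre
ensemble. For any list $\vec u$ and $y_1>\dots>y_k$, put
\[
T(y_1,\dots,y_k;\vec u)=\E[\sigma(y_1)\cdots\sigma(y_k)X].
\]

We first note that $\E[\sigma(r)Z]\to0$ as $r\to\pm1$, for every integrable $Z$.
By approximation in mean we may suppose that $Z$ depends only on
$A_0,\dots,A_{N-1}$. Given these, $|r|^{-N}\sqrt{1-r^2}\,F(r)$ is a standard
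Gaussian matrix plus a shift which tends to zero. The conditional mean of
$\sigma(r)$ thus tends to $\E\sgn\det A_0=0$, and dominated convergence applies.

Our second use of (\ref{key}) is in the identity
\[
\sigma(y_k)-\sigma(r)=2\sum_{r<t<y_k,\ f(t)=0}\sgn f'(t),
\]
multiplied by $\sigma(y_1)\cdots\sigma(y_{k-1})X$. Replacing $f$ by $b_tf$ turns
$\sgn f'(t)$ into $\sigma(t)$, leaves $\sigma(y_1),\dots,\sigma(y_{k-1})$
unchanged, and multiplies $X$ by $\prod_jb_t(u_j)$. Since
$|f(t)|\sigma(t)=f(t)$, letting $r\to-1$ gives
\begin{equation}\label{T}
T(y_1,\dots,y_k;\vec u)
=2\int_{-1}^{y_k}w(t)\,T(y_1,\dots,y_{k-1};t,\vec u)\,dt .
\end{equation}
Taking $k=1$ and $y_1\to1$ shows that $\int_{-1}^1w(t)W(t,\vec u)\,dt=0$. The
case $k=1$ can therefore also be written
\begin{equation}\label{T1}
T(y;\vec u)=\int_{-1}^1\sgn(y-t)\,w(t)\,W(t,\vec u)\,dt .
\end{equation}

\subsection{The residue theorem and the Pfaffian}
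We will show that {\em for all $u_1,\dots,u_{2n}\in\DD$,}
\begin{equation}\label{Pf}
W(u_1,\dots,u_{2n})=\Pf\,[W(u_j,u_l)]_{j,l=1,\dots,2n}.
\end{equation}
The idea is to sum over the poles of $1/f$, as is often done for reciprocals of
characteristic polynomials of finite matrices (see e.g.~\cite{FS03}). The sum
will turn out to be the antisymmetric inner product used in \cite{Fo10},
\begin{align}
\langle g,h\rangle={}&
\int_{-1}^1\!\int_{-1}^1\sgn(x-t)\,w(t)w(x)\,g(t)h(x)\,dt\,dx\nonumber\\
&+2i\int_{\DD^+}w(z)^2\big(g(z)h(\bar z)-g(\bar z)h(z)\big)\,d^2z .\label{skew}
\end{align}
By (\ref{wr}) both integrals converge absolutely for bounded $g,h$.

Let $m$ be odd, let $u_1,\dots,u_m$ be distinct, and put $G(t)=W(t,\vec u)$.
For $h$ analytic on the closed disk, consider the random meromorphic function
\[
\Omega(t)=\frac{h(t)\,X}{(1-t^2)\,f(t)\prod_jb_t(u_j)}
\]
on $|t|\le r$, where $\max_j|u_j|<r<1$. Almost surely its poles are simple and
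avoid the circle $|t|=r$. They are of three kinds.

At $t=u_k$ the mean residue is $(-1)^kh(u_k)W(\vec u^{\,k})$, where
$\vec u^{\,k}$ is the list with $u_k$ omitted. This is because
$\Delta(\vec u)=(-1)^{k-1}\Delta(\vec u^{\,k})\prod_{j\ne k}b_{u_k}(u_j)$.

At a real zero $x$ of $f$, replacing $f$ by $b_xf$ turns the residue into
$h(x)X/f(x)$. By (\ref{key}) the sum of these residues has mean
$\int_{-r}^rw(x)h(x)T(x;\vec u)\,dx$. By (\ref{T1}) this tends, as $r\to1$, to
the first term of $\langle G,h\rangle$.

At a zero $z\in\DD^+$, replacing $f$ by $b_zb_{\bar z}f$ turns the residue into
\[
\frac{h(z)\,X\prod_jb_{\bar z}(u_j)}{b_{\bar z}(z)\,f(z)}.
\]
Multiplying by $c(z)|f(z)|^2=-2i\,b_{\bar z}(z)w(z)^2f(z)f(\bar z)$ and taking
the mean gives $-2iw(z)^2h(z)G(\bar z)$. In the same way, the residue at the
conjugate zero gives $2iw(z)^2h(\bar z)G(z)$. So by (\ref{key}) the mean sum of
the residues at the nonreal zeros tends to the second term of
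$\langle G,h\rangle$. In both of these applications (\ref{key}) converges
absolutely for $r<1$, as the factor $c(a)|f(a)|^d$ cancels the denominator.

The integral of $\Omega$ over $|t|=r$ tends to zero in mean. To see this, note
that a planar random variable $Z$ with density at most $P$ has
$\E|Z|^{-3/2}\le(4\pi+1)P^{3/4}$, by splitting at $|Z|=P^{-1/2}$. By
Section 2.3 this applies to $Z=f(z)$ with $P=L!\,p(z)$. H\"older's inequality
with exponents $3$ and $3/2$, together with (\ref{p}) and (\ref{wr}), then gives
for $|z|$ near $1$
\[
\E|\Omega(z)|\le C\,\frac{p(z)^{1/2}}{|1-z^2|}
\le C'\Big(\frac{\nu}{{\rm Im}\,z}\Big)^{1/2},
\]
and the same bound holds at $\bar z$. With $z=re^{i\theta}$ and
$0<\theta<\pi$, we have $\nu\le1$, and $\nu\to0$ as $r\to1$. Since
$(\sin\theta)^{-1/2}$ is integrable, dominated convergence proves the claim.

The residue theorem therefore says that
\begin{equation}\label{res}
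\langle G,h\rangle=\sum_{k=1}^m(-1)^{k-1}h(u_k)\,W(\vec u^{\,k}).
\end{equation}
For $m=1$ this is the reproducing property
$\langle W(\cdot,u_0),h\rangle=h(u_0)$. We use it with $h=G$, then the
antisymmetry of (\ref{skew}) and (\ref{W2}), and then (\ref{res}) with
$h=W(u_0,\cdot)$:
\[
W(u_0,\vec u)=\langle W(\cdot,u_0),G\rangle=\langle G,W(u_0,\cdot)\rangle
=\sum_{k=1}^m(-1)^{k-1}W(u_0,u_k)\,W(\vec u^{\,k}).
\]
This is the expansion of a Pfaffian along its first row. So (\ref{Pf}) follows
by induction for distinct points, and by continuity in general.

\subsection{The entries of the kernel}
Introduce symbols $\sigma_y$ and $\psi_u$, and define an antisymmetric bilinear
bracket on their span by
\[
[\psi_u,\psi_v]=W(u,v),\qquad[\sigma_y,\psi_u]=T(y;u),\qquad
[\sigma_x,\sigma_y]=\E[\sigma(x)\sigma(y)]\quad(x>y).
\]
By the Pfaffian of a list we mean that of its matrix of brackets. For $k+m$
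even,
\begin{equation}\label{TPf}
T(y_1,\dots,y_k;\vec u)
=\Pf(\sigma_{y_1},\dots,\sigma_{y_k},\psi_{u_1},\dots,\psi_{u_m}).
\end{equation}
For $k=0$ this is (\ref{Pf}). To pass from $k-1$ to $k$, substitute into
(\ref{T}). The Pfaffian in the integrand has $\psi_t$ in position $k$, and is
linear in the brackets which involve $\psi_t$. By the two-point cases of
(\ref{T}), the integration replaces $\psi_t$ by $\sigma_{y_k}$ in each of them.

Now return to (\ref{rho}), with $x_1<\dots<x_{k_1}$. The factors of
$\Delta(\vec u)$ are positive or occur in conjugate pairs, except for the
factors $b_{z_j}(\bar z_j)=-i|b_{z_j}(\bar z_j)|$. Hence
\[
\rho_{(k_1+k_2)}=(2i)^{k_2}\prod_jw(u_j)\;T(x_{k_1},\dots,x_1;\vec u).
\]
In (\ref{TPf}) the pairs $\sigma_{x_j},\psi_{x_j}$ are nested, so an even
permutation puts them side by side. Replacing such a pair by
$\psi_{x_j},-\sigma_{x_j}$ does not change the Pfaffian. The prefactor is then
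absorbed by setting
\[
q_u=\sqrt2\,w(u)\psi_u,\qquad\tau_x=-\sigma_x/\sqrt2,\qquad\tau_z=iq_{\bar z},
\]
and we arrive at
\begin{equation}\label{qt}
\rho_{(k)}(a_1,\dots,a_k)=\Pf(q_{a_1},\tau_{a_1},\dots,q_{a_k},\tau_{a_k}).
\end{equation}
Both sides are symmetric in the $a_j$, so their order is now immaterial.

It remains to compute the brackets. By (\ref{W2}), $[q_u,q_v]=D(u,v)$. From
(\ref{T}), (\ref{wr}) and
\[
\frac{d}{dt}\,\frac{(1-t^2)^{L/2}}{(1-tu)^L}=L(1-t^2)^{L/2-1}W(t,u)
\]
we find $[q_u,\tau_y]=w(u)T(y;u)=S(u,y)$. Next, for $x>y$, (\ref{T}) gives
\[
[\tau_x,\tau_y]=\tfrac12\E[\sigma(x)\sigma(y)]=\int_{-1}^yS(t,x)\,dt
=\tfrac12-\int_y^xS(t,x)\,dt,
\]
where the constant is found by letting $y\to x$. Under the substitution
$t=\tanh s$, the form $S(t,x)\,dt$ is a fixed multiple of
$\cosh^{-L}(s-{\rm artanh}\,x)\,ds$. As $\cosh$ is even, the last integral
equals $\int_y^xS(t,y)\,dt$. This shows both that $\tilde I$ is antisymmetric
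and that $[\tau_x,\tau_y]=\tilde I(x,y)$. Finally, $\tau_z=iq_{\bar z}$ gives
$[q_u,\tau_z]=iD(u,\bar z)$ and $[\tau_z,\tau_a]=iS(\bar z,a)$, as in (\ref{S})
and (\ref{I}). Thus (\ref{qt}) is (\ref{main}), and the proof is complete.

\section{Conclusion}
We have obtained all the correlations (\ref{main}), for every $L$, from the one
formula (\ref{key}). In the case $L=1$ of the Kac polynomial the proof shortens
further, since there is no variable $\eta$ and Section 2.3 reduces to reading
off two Gaussian densities. The kernel is then determined by
\begin{gather*}
D(u,v)=\frac{v-u}{\pi|1-u^2|^{1/2}|1-v^2|^{1/2}(1-uv)^2},\qquad
S(u,y)=\frac{(1-y^2)^{1/2}}{\pi|1-u^2|^{1/2}(1-uy)},\\
\tilde I(x,y)=\frac{\sgn(x-y)}\pi\arcsin\frac{\sqrt{(1-x^2)(1-y^2)}}{1-xy}.
\end{gather*}
On the real line this is the kernel of \cite{MS13}, up to a simultaneous change
of sign of $D$ and $\tilde I$, which does not alter the Pfaffian. In particular
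the term $-D(x,y)\tilde I(x,y)$ of the two-point function is positive, in
agreement with Bleher and Di \cite{BD97}. The Gaussian integral of \cite{BD97}
and the Hafnian of Prosen \cite{Pr96} are evaluations of the Kac--Rice formula,
which was also our starting point. So, like \cite{MS13}, the argument gives the
direct passage from these forms to the Pfaffian that was asked for in
\cite{Fo10}.

Written out, (\ref{Pf}) reads
\[
\prod_{1\le j<l\le2n}\frac{u_l-u_j}{1-u_ju_l}\;\E\prod_{j=1}^{2n}f(u_j)
=\Pf\Big[\frac{u_l-u_j}{(1-u_ju_l)^{L+1}}\Big]_{j,l=1,\dots,2n}.
\]
For $L=1$ the average is the Hafnian of $[(1-u_ju_l)^{-1}]$. The identity of
\cite{IKO05}, which is an input to \cite{MS13}, is thus a by-product here,
together with its extension to higher powers.

Our method does not treat the truncated orthogonal matrices of finite size
which serve as the intermediate step in \cite{Fo10}. It also requires $L$ to be
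an integer, although the kernel makes sense for all real $L\ge1$. In the
determinantal case, random analytic functions for noninteger parameter have
recently been constructed by Fang, Guo, Hou and Zhou \cite{FGHZ26}. We leave
open whether there are real counterparts which satisfy (\ref{key}).

\end{document}
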